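\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

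\begin{document}

\title[Isometries of bi-Lipschitz Teichm\"uller spaces]{Pinching, twisting, and the isometries of bi-Lipschitz Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
The least bi-Lipschitz constant of a homeomorphism between two marked hyperbolic surfaces defines a metric on Teichm\"uller space. We prove that for surfaces of infinite type without boundary, every surjective isometry of this metric is induced by a bi-Lipschitz homeomorphism of the underlying surfaces. This solves a problem of Papadopoulos for these surfaces, with no assumption of bounded geometry. To do so, we find the infinitesimal form of the metric and show that short curves can be recognized from the flat faces of its unit ball. We also show that the bi-Lipschitz metric is not a length metric.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

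Every way of measuring the distortion of maps between surfaces gives a metric on Teichm\"uller space, and one would like to know whether that metric remembers the surface. For quasiconformal distortion, Royden proved that it does: apart from a few small cases, all isometries come from mapping classes \cite{Roy,EK}. Walsh proved the same for Thurston's asymmetric metric, which records Lipschitz constants \cite{Wal}.

This paper concerns the two-sided version of Thurston's metric. Throughout, a {\bf hyperbolic surface} is connected, oriented, complete and without boundary, and its Fuchsian group is of the first kind. It may have cusps, infinite genus, and any space of ends. For two points $Y,Z$ in the Teichm\"uller space $\T(X)$ of such a surface, the {\bf bi-Lipschitz distance} is
\[d(Y,Z)=\inf_f\ \log\max\{\operatorname{Lip}(f),\operatorname{Lip}(f^{-1})\},\]
where $f:Y\to Z$ runs over the homeomorphisms compatible with the markings. This metric appears in Thurston's book \cite[\S4.6]{Th97}, and Liu and Papadopoulos studied it for surfaces of infinite type \cite{LP}. Papadopoulos asked for its isometry group in infinite type, noting that the question was also open in finite type \cite[Problem 4.5]{Pap}.

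\subsection{Isometries}
A bi-Lipschitz homeomorphism $f:X\to X'$, which may reverse orientation, induces an isometry $f_*:\T(X)\to\T(X')$ by changing markings. Our main result is that there are no other isometries.

\begin{maintheorem}\label{main:isom}
Let $X$ and $X'$ be hyperbolic surfaces. Suppose that $X$ has infinite type, or has genus $g$ and $n$ cusps with $3g-3+n\ge4$. Then every surjective isometry
\[\Phi:(\T(X),d)\to(\T(X'),d)\]
equals $f_*$ for a bi-Lipschitz homeomorphism $f:X\to X'$, which is unique up to isotopy.
\end{maintheorem}

\begin{maincor}
For such an $X$, the isometry group of $(\T(X),d)$ is the group of isotopy classes of bi-Lipschitz homeomorphisms of $X$. The metric space $(\T(X),d)$ determines $X$ up to bi-Lipschitz homeomorphism.
\end{maincor}

\begin{remark}
The definitions in \cite{LP,Pap} also allow closed geodesic boundary components. We do not treat that case, nor the universal Teichm\"uller space.
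\end{remark}

\subsection{Pinching versus twisting}
Let $d_T=\frac12\log K$ be the Teichm\"uller metric. We will see that $d_T\le d\le 2d_T$. Both extremes occur, up to bounded error, near a short curve. Twisting about the curve has $d\approx d_T$, while pinching it has $d\approx 2d_T$. On the other hand, the only efficient way to perform a large twist in small steps is to pinch, twist, and unpinch. This has the following consequence.

\begin{maintheorem}\label{main:length}
Let $X$ be any hyperbolic surface other than the thrice-punctured sphere, and let $\hat d$ be the length metric induced by $d$. Then $d\le\hat d\le 2d$, and there are points $X_n\in\T(X)$ with
\[d(X_0,X_n)\to\infty\qquad\text{and}\qquad \hat d(X_0,X_n)=2\,d(X_0,X_n)+O(1).\]
In particular, $d$ is not a length metric.
\end{maintheorem}

The same mechanism drives Theorem \ref{main:isom}. Let $h_\gamma$ be the logarithm of the length of a simple closed geodesic $\gamma$. Where $\gamma$ is short, an optimal deformation that pinches $\gamma$ is rigid along $\gamma$ but has room to spare on its complement. Hence $dh_\gamma$ supports a flat face of the infinitesimal unit ball of $d$. The isometry $\Phi$ carries this face to a face in the target. Twisting about $\gamma$ shows that, at some points, the functional supporting the new face has nearly the largest possible Teichm\"uller norm. Our main technical result, Proposition \ref{prop:recognize}, says that such a functional is close to the differential of $\pm h_{\gamma'}$ for a simple closed geodesic $\gamma'$. We then upgrade this approximation to a global identity.

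\subsection{Context}
Royden's theorem was extended to infinite-dimensional Teichm\"uller spaces by Earle and Gardiner \cite{EG}, among others, and in full generality by Markovic \cite{Mar}. These results classify biholomorphic maps, and rest on the linear isometries of spaces of quadratic differentials. In finite type, the isometry group is also known for the Weil--Petersson metric \cite{MW}. Farb--Weinberger \cite{FW} and Avramidi \cite{Avr} treat general complete invariant Riemannian and Finsler metrics of finite covolume. By Theorem \ref{main:length}, $d$ itself is not such a metric, and in infinite type there is no finite volume quotient to work with.

Flat faces corresponding to closed curves were found by Thurston for his asymmetric metric \cite{Th86}. They underlie the infinitesimal rigidity theorems of \cite{DLRT,Pan,HOP}, which are the closest precedents for our approach. In that setting the norm is a supremum over laminations. No such formula is available for $d$, and we use instead the visual extension of vector fields, due to Ahlfors, Thurston and Reimann; see \cite{Rei} and \cite[Appendix B]{McM}. The final reduction to the curve graph is Ivanov's strategy \cite{Iva}. The cost of factoring a twist into small bi-Lipschitz maps was studied in the plane by Freedman and He \cite{FH}.

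\subsection{Outline of paper}
Section \ref{sec:background} fixes notation. In Section \ref{sec:norm} we define the strain norm and prove that it is the infinitesimal form of $d$. Section \ref{sec:faces} shows that short curves give flat faces of this norm, and proves a partial converse. Section \ref{sec:large} contains two large-scale estimates, one for pinching and one for twisting, and the proof of Theorem \ref{main:length}. We prove Theorem \ref{main:isom} in Section \ref{sec:isom}.

\tableofcontents

\section{Teichm\"uller spaces and vector fields}\label{sec:background}

We recall some standard facts, for which we refer to \cite{AB,GL}. It is important that all of them hold with constants independent of the surface. Unless we say otherwise, $C$ and $O(\cdot)$ denote such universal constants.

\subsection{Charts}
The space $\T(X)$ consists of hyperbolic surfaces marked by quasiconformal maps from $X$, up to isometry and homotopy. We will see that $d$ is finite on it, so it agrees with the bi-Lipschitz Teichm\"uller space of \cite{LP}. An $L$-bi-Lipschitz map is $L^2$-quasiconformal, so $d_T\le d$. For every closed geodesic $\gamma$, the function $h_\gamma(Y)=\log\ell_Y(\gamma)$ is $1$-Lipschitz for $d$.

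Let $Y=\HH^2/\Gamma\in\T(X)$, and let $B(Y)$ be the space of bounded $\Gamma$-invariant Beltrami differentials. Each $\mu\in B(Y)$ with $\|\mu\|_\infty<1$ defines a point $Y_\mu\in\T(X)$. The tangent space $T_Y$ is the quotient of $B(Y)$ by the annihilator of the integrable holomorphic quadratic differentials. We write $[\mu]$ for the class of $\mu$ and $|v|$ for the quotient norm. This is the {\bf Teichm\"uller norm}, and it is attained by some representative. For a real linear functional $\varphi$ on $T_Y$ or $B(Y)$, we write $|\varphi|$ for the dual norm. Any two points are joined by a unit speed Teichm\"uller geodesic $t\mapsto Y_{\tanh(t)\mu}$.

Set $\exp_Y(v)=Y_\mu$, where $\mu$ is the harmonic representative of $v$. By the Ahlfors--Weill theorem, this inverts the Bers embedding on a ball of universal radius.
\begin{itemize}
\item[(T1)] On that ball, $\exp_Y$ is a holomorphic chart which is uniformly bi-Lipschitz for $d_T$, and its image contains a $d_T$-ball of universal radius about $Y$. Also, $Y_\mu=\exp_Y([\mu]+O(\|\mu\|_\infty^2))$ for small $\mu$.
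\item[(T2)] The transition maps between these charts, unit speed Teichm\"uller geodesics, and the functions $h_\gamma$ all have universally bounded second derivatives in these charts.
\end{itemize}
Fact (T2) follows from Cauchy estimates. For $h_\gamma$, one uses that complex length is holomorphic on quasi-Fuchsian space and has positive real part.

\subsection{Vector fields}
Let $\mu$ be a bounded Beltrami differential on $\HH^2$, extended to the sphere by reflection. There is a continuous vector field $F_\mu$ on the sphere, tangent to $\partial\HH^2$, with $\dbar F_\mu=\mu$. It is unique up to adding a Killing field. To {\bf normalize at} $p\in\HH^2$ is to put $p$ at the origin of the disk and require $F_\mu$ to vanish at $1,i,-1$.
\begin{itemize}
\item[(V1)] The normalized field has $W^{1,4}$ norm at most $C\|\mu\|_\infty$ on the sphere. If $\mu_n\to\mu$ weak$^*$, then $F_{\mu_n}\to F_\mu$ uniformly. For small $\mu$, the normalized quasiconformal map $f^\mu$ equals $\mathrm{id}+F_\mu+O(\|\mu\|_\infty^2)$ in $W^{1,4}(\{|z|<1/2\})$.
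\item[(V2)] For $\mu\in B(Y)$, we have $[\mu]=0$ if and only if $F_\mu$ can be chosen to vanish on $\partial\HH^2$. That choice has hyperbolic length at most $C\|\mu\|_\infty$ everywhere.
\end{itemize}

A vector field $V$ on $\HH^2$ {\bf represents} $v\in T_Y$ if it is a choice of $F_\nu$ for some $\nu\in B(Y)$ with $[\nu]=v$. By (V2), we may add to $V$ any bounded $\Gamma$-invariant field $E$ with bounded $\dbar E$ without changing $v$.

The {\bf strain} of $V$ is the symmetric tensor $S(V)=\frac12\mathcal L_Vg$, where $g$ is the hyperbolic metric. Its value on a unit vector $e$ is $S(V)(e)=\langle\nabla_eV,e\rangle$, and $|S(V)|$ denotes its pointwise operator norm. If $V$ represents a vector of $T_Y$, then $S(V)$ is $\Gamma$-invariant. The eigenvalues of $S(V)$ differ by $2|\dbar V|$, so $|\dbar V|\le|S(V)|$.

\subsection{Coordinates about a geodesic}
A unit vector $e$ determines a conformal coordinate $\zeta=\tau+i\theta$ on $\HH^2$, with $|\theta|<\pi/2$, in which $e$ is the positive unit vector at $0$. The real line is the {\bf axis} of $e$. The signed distance $r$ to the axis satisfies $\cos\theta=\sech r$, and $g=\cosh^2 r\,d\tau^2+dr^2$. In the associated orthonormal frame, $V=V^\tau\partial_\tau+V^r\partial_r$ has strain
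\begin{equation}\label{eq:fermi}
S_{\tau\tau}=\partial_\tau V^\tau+V^r\tanh r,\quad
S_{rr}=\partial_rV^r,\quad
S_{\tau r}=\tfrac12\left(\cosh r\,\partial_rV^\tau+\sech r\,\partial_\tau V^r\right).
\end{equation}
Set $\mu_e=d\bar\zeta/d\zeta$. An orientation-preserving isometry that preserves $\mu_e$ multiplies $d\zeta^2$ by a positive holomorphic function, hence by a constant. It is therefore a translation along the axis or a half-turn about a point of the axis.

\section{The strain norm}\label{sec:norm}

In this section we show that $d$ is given to first order by the following norm, with a uniform error term.

\begin{definition}
The {\bf strain norm} of $v\in T_Y$ is
\[\|v\|=\inf\{\operatorname{ess\,sup}|S(V)| : V\text{ represents }v\}.\]
\end{definition}

Clearly $|v|\le\|v\|$. We construct two kinds of smooth representatives in Section \ref{subsec:reps}, and compare $\|\cdot\|$ with $d$ in Section \ref{subsec:linear}.

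\subsection{Smooth representatives}\label{subsec:reps}
The first construction is the visual extension to $\HH^3$, restricted to $\HH^2$. We need its exact constant and the case of equality, so we include the computation. For a unit vector $e$ at $p$, define
\begin{equation}\label{eq:visual}
\langle V_\mu(p),e\rangle=\frac3{4\pi}\iint F_\mu^\tau\,\sech^4\tau\,d\tau\,d\theta .
\end{equation}
View $\HH^2$ as a hemisphere of the unit sphere in $\RR^3$ with pole $p$. The height function in the direction $e$ is $\tanh\tau$, and the spherical metric is $\sech\tau\,|d\zeta|$. So \eqref{eq:visual} is $3/2$ times the mean of $\langle F_\mu,e\rangle$ over the hemisphere, and is linear in $e$. We call $V_\mu$ the {\bf visual field} and write $S_\mu=S(V_\mu)$.

\begin{lemma}[Visual fields]\label{lem:visual}
\leavevmode
\begin{enumerate}
\item $V_\mu-F_\mu$ has length at most $C\|\mu\|_\infty$, and $V_\mu$ represents $[\mu]$ when $\mu\in B(Y)$.
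\item Each covariant derivative of $S_\mu$ is bounded by a universal multiple of $\|\mu\|_\infty$. If $\mu_n\to\mu$ weak$^*$, then $S_{\mu_n}\to S_\mu$ smoothly on compact sets.
\item Writing $\mu$ in the coordinate $\zeta$ of $e$,
\[S_\mu(e)=\frac3{2\pi}\iint\re\mu\ \sech^4\tau\,d\tau\,d\theta .\]
In particular $|S_\mu(e)|\le2\|\mu\|_\infty$, with equality only for real multiples of $\mu_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $F_\mu\mapsto V_\mu$ commutes with isometries. It fixes Killing fields, by symmetry and because $\int\sech^4=4/3$. So $V_\mu-F_\mu$ is independent of the normalization, and is $\Gamma$-invariant when $\mu$ is. The operator has a kernel depending smoothly on $p$, so (1) and (2) follow from (V1).

At the point $\zeta=s$ of the axis, the component of $V_\mu$ along the axis is given by \eqref{eq:visual} with weight $\sech^4(\tau-s)$. Differentiating at $s=0$ and integrating by parts gives
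\[S_\mu(e)=\frac3{4\pi}\iint\partial_\tau F_\mu^\tau\,\sech^4\tau\,d\tau\,d\theta.\]
The component $F_\mu^\theta$ vanishes on the boundary of the strip, so we may replace $\partial_\tau F^\tau_\mu$ by $\partial_\tau F^\tau_\mu-\partial_\theta F^\theta_\mu=2\re\mu$. The resulting weight is positive and has mass $2$.
\end{proof}

It follows that $|v|\le\|v\|\le2|v|$. If a closed geodesic $\gamma$ of length $\ell$ is covered by the axis of $e$, then Gardiner's variational formula reads
\begin{equation}\label{eq:gardiner}
dh_\gamma(\mu)=\frac2{\pi\ell}\int_0^\ell\!\!\int_{-\pi/2}^{\pi/2}\re\mu\,d\theta\,d\tau=\text{the mean of $S_\mu$ along }\gamma .
\end{equation}

The second construction loses almost nothing in the strain. Fix a smooth radial probability density $k$ supported in the unit disk. For $0<\rho<1/4$, set $k_\rho(w)=\rho^{-2}k(w/\rho)$. In the disk model, with Euclidean area element $dA$, define
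\[V^\rho(z)=\int k_\rho(w)\,(1+\bar zw)^2\,V\!\left(\frac{w+z}{1+\bar zw}\right)dA(w).\]

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $V=F_\nu$ with $\nu\in B(Y)$. Then $V^\rho$ represents $[\nu]$, and $V^\rho-V$ has length at most $C\|\nu\|_\infty$. After normalizing at any point, the $C^j$ norm of $V^\rho$ on $\{|z|<1/4\}$ is at most $C_j\rho^{-j}\|\nu\|_\infty$, and
\[|S(V^\rho)(0)|\le\int k_\rho\,|S(V)|\,dA+C\rho\|\nu\|_\infty .\]
\end{lemma}

\begin{proof}
The formula pulls $V$ back by a M\"obius map taking $0$ to $z$, averages it, and pushes the resulting vector forward to $z$. So it commutes with isometries, and it fixes Killing fields by the mean value property. Thus $V^\rho-V$ is $\Gamma$-invariant. The bounds on $V^\rho-V$ and on the derivatives of $V^\rho$ follow from (V1), after changing variables so that derivatives fall on the kernel. Differentiating at $z=0$ gives
\[DV^\rho(0)=\int k_\rho\,DV\,dA+O\Big(\rho\sup|V|+\rho^2\!\int k_\rho|DV|\,dA\Big).\]
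The error is $O(\rho\|\nu\|_\infty)$, since $\|k_\rho\|_{L^2}\le C/\rho$. Finally, the matrix of $S(V)$ at $w$ is the symmetric part of $DV(w)$ up to $O(|w||V(w)|)$.
\end{proof}

\subsection{Linearizing the distance}\label{subsec:linear}
We use the Schwarz lemma of Ahlfors and Yau \cite{Yau} in the following form. If a complete metric on a surface has curvature $-1+O(\eps)$ with $\eps$ small, then it is within a factor $1+O(\eps)$ of the hyperbolic metric in its conformal class.

\begin{proposition}[Linearization]\label{prop:linear}
For all small $s$ and all $u,v\in T_Y$ with $|u|,|v|\le s$,
\[d(\exp_Yu,\exp_Yv)=\|u-v\|+O(s^{8/7}).\]
\end{proposition}

\begin{proof}
We begin with a crude bound. If $\mu$ is harmonic and small, then replacing $|dz|^2$ by $|dz+\mu\,d\bar z|^2$ changes $g$ by $O(\|\mu\|_\infty)$ in $C^2$. The Schwarz lemma gives $d(Y,Y_\mu)\le C\|\mu\|_\infty$. Subdividing Teichm\"uller geodesics, we get $d\le Cd_T$ everywhere. This also shows that any two points are related by a smooth bi-Lipschitz change of marking. Now set $\rho=s^{1/7}$.

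\smallskip\noindent\emph{Upper bound.}
Let $V$ be a smooth representative of $x\in T_Y$ whose strain has small $C^2$ norm $b$. The first variation of curvature in the direction $\mathcal L_Vg$ vanishes, so the metric $g+2S(V)$ on $Y$ has curvature $-1+O(b^2)$. It is therefore within a factor $1+O(b^2)$ of a conformal hyperbolic metric. Its Beltrami coefficient is $\dbar V+O(b^2)$, so by (T1) this hyperbolic metric is the point $\exp_Y(x+O(b^2))$.

Choose $V_1$ representing $u$ and $V_2$ representing $v-u$, both with $\dbar V_i=O(s)$, and with $|S(V_2)|\le\|v-u\|+s^2$. Apply the previous paragraph to $V_1^\rho$ and $V_1^\rho+V_2^\rho$, with $b=O(s\rho^{-3})$. Comparing the two metrics by the identity map and using the crude bound,
\[d(\exp_Yu,\exp_Yv)\le\sup|S(V_2^\rho)|+O(b^2)\le\|v-u\|+O(\rho s+s^2\rho^{-6}).\]

\smallskip\noindent\emph{Lower bound.}
Let $\mu$ be the harmonic representative of $u$. Let $f:\exp_Yu\to\exp_Yv$ be an $e^a$-bi-Lipschitz change of marking; by the crude bound we may assume $a=O(s)$. The Beltrami coefficient $\nu$ of $f\circ f^\mu$ has norm $O(s)$, and $[\nu]=v+O(s^2)$. The metrics $g_\mu=(f^\mu)^*g$ and $g_\nu=(f^\nu)^*g$ satisfy $e^{-2a}g_\mu\le g_\nu\le e^{2a}g_\mu$.

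Normalize at any point. By (V1), $g_\mu=g+2S(F_\mu)+O(s^2)$ in $L^2(\{|z|<1/2\})$, and likewise for $\nu$. Hence $|S(F_{\nu-\mu})|\le a+R$, where the function $R$ has $L^2$ norm $O(s^2)$. By Lemma \ref{lem:smooth}, the strain of $F_{\nu-\mu}^\rho$ at our point is at most $a+O(s^2/\rho+\rho s)$. The point was arbitrary, so $\|v-u\|\le a+O(s^{8/7})$.
\end{proof}

Applying this along a path shows that the $d$-speed of a $C^1$ path is the strain norm of its velocity. We record two consequences.

\begin{corollary}\label{cor:two}
Unit speed Teichm\"uller geodesics are $2$-Lipschitz for $d$, so $d_T\le d\le2d_T$. Moreover, $|dh_\gamma(v)|\le\|v\|$ for every closed geodesic $\gamma$.
\end{corollary}

\section{Flat faces of the unit ball}\label{sec:faces}

We now relate closed geodesics to faces of the strain norm. In Section \ref{subsec:short} we show that a short curve gives a face, with enough control on its size to compare two such faces later. In Section \ref{subsec:recognize} we recover a curve from a face.

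\subsection{Short curves give faces}\label{subsec:short}
Let $\gamma$ be a simple closed geodesic on $Y$ of length $\ell$. In this subsection, $o(1)$ refers to $\ell\to0$. Let $N$ be the standard collar of $\gamma$ \cite[Theorem 4.1.1]{Bus}, and let $N_R$ be the $R$-neighborhood of $\gamma$. For fixed $R$ and small $\ell$ we have $N_R\subset N$. On $N$ we use the coordinate $\zeta$ and put $\mu_\gamma=d\bar\zeta/d\zeta$. Means are taken with respect to $d\tau\,d\theta$.

Define $m_\gamma\in T_Y$ to be the multiple of $[\mu_\gamma\one_N]$ with $dh_\gamma(m_\gamma)=1$. By \eqref{eq:gardiner} the multiple is $\frac12+o(1)$, so $1\le\|m_\gamma\|\le1+o(1)$.

\begin{lemma}[Thin collars only see the mean]\label{lem:mean}
Fix $R$. If $\nu\in B(Y)$ is supported in $N_R$ and has mean $z$ there, then $[\nu]=z[\mu_\gamma\one_{N_R}]+o(1)\|\nu\|_\infty$. Moreover,
\[m_\gamma=\tfrac12[\mu_\gamma\one_{N_R}]+O(e^{-R})+o(1).\]
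\end{lemma}

\begin{proof}
Let $q$ be a holomorphic quadratic differential of $L^1$ norm $1$, and write $q=\sum_jq_je^{2\pi ij\zeta/\ell}d\zeta^2$ on $N$. Estimate the coefficients on two circles in $N_{R+1}\setminus N_{R+1/2}$, one on each side of $\gamma$. This shows that the nonconstant terms have total size $O_R(\ell^{-1}e^{-c/\ell})$ on $N_R$, where $c=c(R)>0$. The first statement follows by duality. For the second, $\mu_\gamma\one_{N\setminus N_R}$ pairs only with the constant term of $q$. That term has $L^1$ norm at most $1$ on $N$, of which a fraction $O(e^{-R})$ lies outside $N_R$.
\end{proof}

\begin{proposition}[Faces from short curves]\label{prop:face}
For every $k>1$ there are $c_k,\ell_k>0$ such that the following holds whenever $\ell\le\ell_k$. If $\|v\|\le1$, $dh_\gamma(v)\ge1-c_k$ and $\|x\|\le c_k$, then
\[\|km_\gamma+v+x\|=dh_\gamma(km_\gamma+v+x).\]
\end{proposition}

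\begin{proof}
By Corollary \ref{cor:two}, it suffices to find a representative whose strain is everywhere at most its mean along $\gamma$. Set $A=k+1>2$.

\smallskip\noindent\emph{Step 1: a model field.}
The mean of $\frac45|\tanh r|=\frac45|\sin\theta|$ over the strip is $\frac8{5\pi}>\frac12$. So there is a smooth function $\sigma(r)$ of mean $\frac12$, compactly supported in $\RR\setminus\{0\}$, with $0\le\sigma\le\frac45|\tanh r|$. Choose $j(r)$ with $j'=2\sigma\sech r$. For $|t|\le1$, define on $\HH^2$
\[W=(\tau+tj(r))\,\partial_\tau-\tanh(r/2)\,\partial_r .\]
This field extends continuously to the circle and is tangent to it. Writing $y=\sech r$, \eqref{eq:fermi} gives
\[M:=S(W)=\begin{pmatrix}y&t\sigma\\ t\sigma&-y/(1+y)\end{pmatrix}.\]
We have $\det(I+M)\ge\frac9{25}$. Since $4(1+2y)\ge3(1+y)^2$ on $[0,1]$, we also have $\det(I-M)\ge(\frac34-\frac{16}{25})(1-y^2)$. So the eigenvalues of $M$ lie in $(-1,1)$ for $r\ne0$, and they are $O(e^{-|r|})$. Finally,
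\[\dbar W=\frac12\Big(\cos\theta+\frac{\cos\theta}{1+\cos\theta}\Big)+it\sigma\]
has mean $(1+it)/2$ over the strip.

\smallskip\noindent\emph{Step 2: gluing in the model.}
Let $\eta>0$ be small in terms of $k$. We will take $R$ large in terms of $\eta$, and then $c_k$ and $\ell_k$ small.

Write $v=[\nu]$ with $\|\nu\|_\infty\le1$, and let $z$ be the mean of $\nu$ on $N_R$. By \eqref{eq:gardiner}, $\re z=\frac12+O(c_k+e^{-R})$. Put $t=2\im z/A$, so that $|t|\le1$. Let $\omega\in B(Y)$ equal $A\,\dbar W$ on $N_R$ and $0$ elsewhere. Its mean on $N_R$ is close to $A/2+i\im z$, hence to $k/2+z$. Lemma \ref{lem:mean} now gives
\[km_\gamma+v+x=[\omega+\nu'+\xi],\qquad \nu'=\nu\one_{Y\setminus N_R},\]
with $\|\xi\|_\infty$ as small as we wish.

The field $W-V_{\dbar W}$ is invariant under translation along the axis, so it descends to the collar. Let $\chi(r)$ be a cutoff equal to $1$ on $N_{R/3}$ and to $0$ outside $N_{R/3+1}$. Then
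\[V=V_\omega+V_{\nu'}+V_\xi+A\chi\cdot(W-V_{\dbar W})\]
represents $km_\gamma+v+x$. We claim that
\begin{equation}\label{eq:glued}
S(V)=AM+P\text{ on }N_{R/3}\text{ with }\|P\|_{C^4}\le\eta,\qquad |S(V)|\le2+\eta\text{ elsewhere}.
\end{equation}
By Lemma \ref{lem:visual}(2), if a bounded Beltrami differential is small on a large ball, then its visual strain is $C^4$-small near the center. On a lift of $N_{R/3}$ we have $P=S_{\omega-A\dbar W}+S_{\nu'}+S_\xi$, and the first two differentials vanish on the lift of $N_R$. This gives the first estimate. Outside $N_{R/3}$ we have $|S_{\nu'}|\le2$, while $S_\omega$ is small because $\omega=O(Ae^{-R/6})$ outside $N_{R/6}$. The cutoff term also has small strain there. Indeed, $\dbar W\to0$ as $|r|\to\infty$, so $S_{\dbar W}\to0$, and $W-V_{\dbar W}\to0$ by (V1).

\smallskip\noindent\emph{Step 3: making the field tight along $\gamma$.}
Let $p$ be the mean of $P_{\tau\tau}$ along $\gamma$. Evaluating $P$ and its derivatives at $r=0$, choose $\ell$-periodic functions of $\tau$ with
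\[a_1'=p-P_{\tau\tau},\qquad a_3-a_3''=2\partial_\tau P_{\tau r}-\partial_rP_{\tau\tau},\qquad a_2=-2P_{\tau r}-a_3' ,\]
and with $a_1(0)=0$. The second equation is solved by convolution with $\frac12e^{-|\tau|}$. So all three functions have $C^3$ norm $O(\eta)$, uniformly in $\ell\le1$. Let $E$ be the field $(a_1+ra_2)\partial_\tau+a_3\partial_r$, cut off between $|r|=\frac12$ and $|r|=1$. By \eqref{eq:fermi}, the tensor $P'=P+S(E)$ has $C^2$ norm $O(\eta)$ and satisfies
\[P'_{\tau\tau}=p+O(\eta r^2),\qquad P'_{\tau r}=O(\eta|r|).\]

Fix $r_0\in(0,1)$ with $\sigma=0$ on $[-r_0,r_0]$. For $|r|\le r_0$, the matrix $(A+p)I-S(V+E)$ has diagonal entries at least $r^2/4$ and $1$, and off-diagonal entries $O(\eta|r|)$. It is therefore positive semidefinite. The lower eigenvalue of $S(V+E)$ there is at least $-A/2-O(\eta)$. On the rest of $Y$, Step 1 and \eqref{eq:glued} bound $|S(V+E)|$ by a constant less than $A$, up to $O(\eta)$. So for small $\eta$ we have $|S(V+E)|\le A+p$ everywhere. By \eqref{eq:gardiner}, $A+p=dh_\gamma(km_\gamma+v+x)$.
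\end{proof}

Taking $k=2$ and $v=m_\gamma/\|m_\gamma\|$, we obtain universal constants $c_0,\ell_0\in(0,1)$ such that
\begin{equation}\label{eq:face}
\|m_\gamma+x\|=dh_\gamma(m_\gamma+x)\qquad\text{whenever }\ell\le\ell_0\text{ and }\|x\|\le c_0 .
\end{equation}
In particular $\|m_\gamma\|=1$. We shrink $\ell_0$ so that Proposition \ref{prop:face} also applies with $k=1+c_0$.

\subsection{Recognizing curves}\label{subsec:recognize}
The following definition is an approximate form of \eqref{eq:face}.

\begin{definition}\label{def:flat}
A functional $\varphi$ on $T_Y$ is {\bf $c$-flat} if $\varphi(v)\le\|v\|$ for all $v$, and for every $\eps>0$ there is a $w$ with $\|w\|=1$ such that
\[\|w+x\|\le\varphi(w+x)+\eps\qquad\text{whenever }\|x\|\le c .\]
\end{definition}

Such a functional has $|\varphi|\le2$. When this bound is nearly attained, $\varphi$ comes from a curve.

\begin{proposition}[Extremal faces come from curves]\label{prop:recognize}
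For every $c\in(0,1)$ there is a $\Lambda$ with the following property. For every $\eta\in(0,\frac14)$ there is an $\eps>0$ such that, if $\varphi$ is a $c$-flat functional on any $T_Y$ with $|\varphi|\ge2-\eps$, then there are a simple closed geodesic $\gamma$ and a sign $s$ with
\[\ell_Y(\gamma)\le\Lambda\qquad\text{and}\qquad|\varphi-s\,dh_\gamma|<\eta .\]
Moreover, $(\gamma,s)$ is the only such pair with $\ell_Y(\gamma)\le2\Lambda$ and $|\varphi-s\,dh_\gamma|<1$.
\end{proposition}

\begin{proof}
Let $\varphi_n$ be $c$-flat functionals at $Y_n=\HH^2/\Gamma_n$ with $|\varphi_n|\to2$. It suffices to prove the conclusion along a subsequence, with $\Lambda$ depending only on $c$. Choose $\mu_n,\nu_n\in B(Y_n)$ of sup norm at most $1$ such that $\varphi_n(\mu_n)\to2$ and $w_n=[\nu_n]$ satisfies Definition \ref{def:flat} with error $1/n$. Then $\varphi_n(w_n)\to1$.

\smallskip\noindent\emph{Step 1: long segments.}
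For a geodesic segment $J\subset\HH^2$ of length $|J|$, let $A_J(\nu)$ be the mean of $S_\nu$ on the unit tangents of $J$. We claim that
\begin{equation}\label{eq:segment}
|A_J(\nu)|\le\|[\nu]\|+C\|\nu\|_\infty/|J|\qquad\text{for }\nu\in B(Y_n).
\end{equation}
Let $V$ be a nearly optimal representative of $[\nu]$. By (V2) and Lemmas \ref{lem:visual} and \ref{lem:smooth}, $V_\nu-V^\rho$ is a Killing field plus a field of length $O(\|\nu\|_\infty)$. The integral of the strain of a field along $J$ is the change in its tangential component. Letting $\rho\to0$ gives \eqref{eq:segment}.

Now suppose that $A_J(\nu_n)\ge1-a$. If $\|x\|_\infty\le c/2$, then \eqref{eq:segment} and flatness give $A_J(\nu_n+x)\le1+\varphi_n(x)+1/n+C/|J|$. So, as functionals on $B(Y_n)$,
\begin{equation}\label{eq:close}
|A_J-\varphi_n|\le\frac2c\Big(a+\frac1n+\frac C{|J|}\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: a segment adapted to both $\mu_n$ and $\nu_n$.}
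Fix $U\ge1$, and let $J(e)$ be the segment of length $U$ centered at the unit vector $e$. We claim that for each $\kappa>0$ and all large $n$, there are a vector $e$ and a sign $s$ with
\begin{equation}\label{eq:both}
sS_{\mu_n}(e)\ge2-\kappa\qquad\text{and}\qquad sA_{J(e)}(\nu_n)\ge1-\kappa .
\end{equation}

First note that if $\|\mu\|_\infty\le1$ and $S_\mu(e)$ is close to $\pm2$, then Lemma \ref{lem:visual} makes $\mu$ weak$^*$ close to $\pm\mu_e$. So $S_\mu$ is $C^1$-close to $\pm S_{\mu_e}$ near the basepoint of $e$. Along the axis of $e$, the tangent vector is an eigenvector of $S_{\mu_e}$ with eigenvalue $2$. The other eigenvalue has smaller absolute value, by the equality case of Lemma \ref{lem:visual}(3). Hence there is a universal $\kappa_0>0$ such that, on the set $\{|S_\mu|>2-\kappa_0\}$, the dominant eigenvalue is simple and its unit eigenvector $\pm\hat e$ has bounded derivative. Furthermore, as $|S_\mu(e)|\to2$, both $\nabla_{\hat e}\hat e$ and the angle between $e$ and $\pm\hat e$ tend to $0$.

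Let $G_t$ be the geodesic flow, and define a function on the unit tangent bundle of $Y_n$ by
\[b(e)=\frac1U\int_{-U/2}^{U/2}\int_0^tS_{\nu_n}(G_{t'}e)\,dt'\,dt .\]
It satisfies $b(-e)=-b(e)$, and its $C^2$ norm is bounded in terms of $U$. Its derivative along the flow is $A_{J(e)}(\nu_n)-S_{\nu_n}(e)$. Let $E$ be the vector field $b(\hat e)\hat e$, where $\hat e$ is defined using $\mu_n$. We multiply it by a cutoff function of $|S_{\mu_n}|$ that equals $1$ near $2$ and is supported above $2-\kappa_0$. Then $E$ is a vector field on $Y_n$ with $C^1$ norm bounded in terms of $U$. By the previous paragraph, there is a $\kappa'\in(0,\kappa)$, independent of $n$, such that
\[|S(V_{\nu_n}+E)(e)-A_{J(e)}(\nu_n)|\le\kappa/2\qquad\text{whenever }|S_{\mu_n}(e)|\ge2-\kappa' .\]

Suppose that \eqref{eq:both} has no solution, and consider $V=V_{\mu_n}+\lambda(V_{\nu_n}+E)$ for small $\lambda>0$. If $sS_{\mu_n}(e)\ge2-\kappa'$, then $sS(V)(e)\le2+\lambda(1-\kappa/2)$. Otherwise $sS(V)(e)\le2-\kappa'+O_U(\lambda)$. So for a fixed small $\lambda$, independent of $n$,
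\[\|[\mu_n]+\lambda w_n\|\le2+\lambda(1-\kappa/2).\]
But $\varphi_n([\mu_n]+\lambda w_n)\to2+\lambda$. This is impossible for large $n$, proving the claim.

\smallskip\noindent\emph{Step 3: the segment returns to itself.}
Let $u$ be large in terms of $c$, and let $U$ be a multiple of $3u$. Apply Step 2 with $\kappa\to0$. After passing to a subsequence, conjugating $\Gamma_n$, and possibly negating $\varphi_n,\mu_n,\nu_n$, we may assume that $e$ is fixed and $s=1$. Then $\mu_n\to\mu_e$ weak$^*$, and $A_J(\nu_n)\ge1-o(1)$ for $J=J(e)$.

Cut $J$ into blocks of length $u$, and group these into consecutive triples. Along a subsequence, some fixed triple $J_1,J_2,J_3$ has mean at least $1-o(1)$. By \eqref{eq:segment} each block has mean at most $1+C/u$, so $A_{J_i}(\nu_n)\ge1-2C/u-o(1)$. If $u$ is large enough, \eqref{eq:close} gives $|A_{J_1}-A_{J_3}|\le\frac12$ on $B(Y_n)$.

The functional $A_{J_i}$ integrates $\re\mu$ against a positive weight of mass $2$. For $u$ large and $\theta_0$ close to $\pi/2$, the compact rectangle $Q_i=J_i\times[-\theta_0,\theta_0]$ carries mass at least $1.8$. Let $x_n\in B(Y_n)$ be the restriction of $\mu_n$ to the $\Gamma_n$-orbit of $Q_1$. Then $A_{J_1}(x_n)\ge1.6-o(1)$, so $A_{J_3}(x_n)\ge1$. Thus $x_n$ cannot vanish on $Q_3$, and there is a $g_n\in\Gamma_n$ with $g_nQ_1\cap Q_3\ne\emptyset$.

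Pass to a subsequence with $g_n\to g_\infty$. Any limit of elements of the $\Gamma_n$ preserves $\mu_e$. It is not a half-turn, since the $\Gamma_n$ contain no elliptic elements. So every such limit is a possibly trivial translation along the axis of $e$, and $g_\infty$ has translation length in $[u,3u]$. Hence the axes of the $g_n$ converge to the axis of $e$, and they cover primitive closed geodesics $\gamma_n$ of length at most $\Lambda:=4u$.

\smallskip\noindent\emph{Step 4: the curve.}
Let $k_n\in\Gamma_n$ be a bounded sequence. Its limits commute with $g_\infty$, so $c_n=g_nk_ng_n^{-1}k_n^{-1}\to1$. If $c_n\ne1$ and $n$ is large, the Margulis lemma puts $c_n$ and $g_nc_ng_n^{-1}$ in one cyclic group. Then $g_n$ preserves the fixed set of $c_n$, so the two have the same axis. Whether or not $c_n=1$, the element $k_ng_n^{-1}k_n^{-1}=g_n^{-1}c_n$ preserves the axis of $g_n$, and therefore so does $k_n$. It follows that the distance from this axis to its other translates tends to infinity. Thus $\gamma_n$ is simple and has an embedded collar of width $R_n\to\infty$.

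By \eqref{eq:gardiner} and Lemma \ref{lem:visual}(2), $|A_J-dh_{\gamma_n}|\le C\Lambda/U+o(1)$. By \eqref{eq:close}, $|A_J-\varphi_n|\le C/(cU)+o(1)$. Choosing $U$ large in terms of $\eta$ gives $|\varphi_n-dh_{\gamma_n}|<\eta$.

For uniqueness, let $x_n'$ be $\mu_{\gamma_n}$ on the collar of width $R_n/2$ and $0$ elsewhere. Then $dh_{\gamma_n}(x_n')\to2$. Any other simple closed geodesic $\beta$ of length at most $2\Lambda$ must leave the collar of width $R_n$. It therefore stays at distance at least $R_n/2-\Lambda$ from the support of $x_n'$, so $dh_\beta(x_n')\to0$ uniformly in $\beta$. Testing against $x_n'$ excludes $\pm dh_\beta$ and $-dh_{\gamma_n}$.
\end{proof}

\section{Pinching and twisting}\label{sec:large}

We turn to the behavior of $d$ at large scales. Throughout this section, $\gamma$ is a simple closed geodesic on $X$.

\subsection{Pinching}
Once $\gamma$ has been pinched far enough, it alone determines the optimal bi-Lipschitz constant.

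\begin{lemma}[Pinching rays]\label{lem:pinch}
For every $Y\in\T(X)$ there is a continuous path $(Y_t)_{t\ge0}$ with $Y_0=Y$ and $h_\gamma(Y_t)=h_\gamma(Y)-t$ such that:
\begin{enumerate}
\item For each $Z\in\T(X)$ and all sufficiently large $t$, we have $d(Z,Y_t)=h_\gamma(Z)-h_\gamma(Y_t)$.
\item For each simple closed geodesic $\beta\ne\gamma$, the length $\ell_{Y_t}(\beta)$ is bounded away from $0$, and $\ell_{Y_t}(\beta)-2\,i(\beta,\gamma)\,t$ is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose geodesic pairs of pants on the two sides of $\gamma$; they may coincide or have cusps. Define $Y_t$ by shrinking $\gamma$ to length $\ell_t=e^{-t}\ell_Y(\gamma)$. We keep fixed the other cuff lengths, the twist parameters (measured as fractions of the cuffs), and the rest of the surface.

For large $t$, let $K_t=\{|r|\le r_t\}$ be the collar of $\gamma$ whose boundary circles have length $1$. Then $r_t-t$ is bounded. We use coordinates $(x,r)$ on $K_t$, where $x=\tau/\ell_t\in\RR/\mathbb Z$ is measured from a seam. As $t\to\infty$, the pants with $K_t$ removed converge smoothly to cusped pants with cusp neighborhoods removed. So for $t\ge t_0$ there are uniformly bi-Lipschitz maps $Y_t\setminus K_t\to Y_{t_0}\setminus K_{t_0}$ that respect the markings and preserve $x$ on the boundary. Together with the collar lemma, this proves (2).

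For (1), choose a smooth bi-Lipschitz change of marking $Y_{t_0}\to Z$. After a compactly supported isotopy, it maps $K_{t_0}$ to a collar $\{|r|\le a\}$ of $\gamma$ by $(x,r)\mapsto(x,ar/r_{t_0})$. Define $f_t:Y_t\to Z$ by composition outside $K_t$, and by $(x,r)\mapsto(x,ar/r_t)$ on $K_t$. Put $L=\ell_Z(\gamma)/\ell_t$. On $K_t$, the principal stretches of $f_t$ are
\[\frac a{r_t}\qquad\text{and}\qquad L\,\frac{\cosh(ar/r_t)}{\cosh r}\in[\ell_Z(\gamma),L],\]
provided that $r_t\ge a$. Elsewhere $f_t$ is uniformly bi-Lipschitz. Since $L$ grows exponentially and $r_t$ linearly, $f_t$ is $L$-bi-Lipschitz for large $t$. The length of $\gamma$ shows that $L$ is optimal.
\end{proof}

\subsection{Twisting}
Fix $X_0\in\T(X)$ on which $\gamma$ has length $\ell\le1/10$. Let $X_n$ be its image under the $n$-th power of the Dehn twist about $\gamma$, and put $D_n=\log(n\ell)$. Shearing across the $1$-neighborhood of $\gamma$ shows that, for large $n$,
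\begin{equation}\label{eq:twist}
d(X_0,X_n)\le D_n+C .
\end{equation}

\begin{lemma}[Efficient paths pinch]\label{lem:twist}
For every $C_1$ there is a $C_2$, depending only on $C_1$, such that the following holds for large $n$. If $Z:[0,T]\to(\T(X),d)$ is a $2$-Lipschitz path from $X_0$ to $X_n$ with $T\le D_n+C_1$, then
\[h_\gamma(X_0)-\min_t h_\gamma(Z(t))\ge D_n-C_2 .\]
\end{lemma}

\begin{proof}
Fix a lift of $\gamma$, with stabilizer generated by $g_\gamma$. Two components of the complement of the preimage of $\gamma$ are adjacent to this lift. Choose an ideal point $\xi_\pm$ of each, distinct from the endpoints of the lift. Given $Y\in\T(X)$, use the upper half-plane model in which $g_\gamma$ multiplies by $e^{\ell_Y(\gamma)}$ and $\xi_-<0<\xi_+$. Define
\[\tw(Y)=\frac{\log(\xi_+/|\xi_-|)}{\ell_Y(\gamma)} .\]
Then $|\tw(X_n)-\tw(X_0)|=n$.

Suppose that $d(Y,Y')\le2$, and let $j$ be an integer within $1$ of $\tw(Y)$. The logarithm of the cross-ratio $\xi_+/|g_\gamma^j\xi_-|$ has absolute value at most $\ell_Y(\gamma)$ on $Y$. By quasisymmetry, it has absolute value at most $C(1+\ell_Y(\gamma))$ on $Y'$. Hence
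\[|\tw(Y')-\tw(Y)|\le C\,(1+1/\ell_Y(\gamma)).\]

Let $m$ be the quantity to be estimated, so that $0\le m\le T$. We have $\ell/\ell_{Z(t)}(\gamma)\le\exp\min\{2t,2(T-t),m\}$. Summing the previous inequality over unit time steps and multiplying by $\ell$ gives
\[e^{D_n}\le C(T+1)+Ce^m(T-m+1).\]
For large $n$ the first term is at most $e^{D_n}/2$. So $y=D_n-m$ satisfies $e^y\le2C(y+C_1+1)$, which bounds $y$ from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:length}]
By Corollary \ref{cor:two}, $\hat d\le2d_T\le2d$. The surface $X$ contains a simple closed geodesic $\gamma$, so we may take $X_0$ and $X_n$ as above. Parametrize a path of length $2T$ from $X_0$ to $X_n$ at speed $2$. Either $T>D_n$, or by Lemma \ref{lem:twist} the function $h_\gamma$ falls by $D_n-C$ and rises again. In both cases the length is at least $2D_n-2C$. Together with \eqref{eq:twist}, this proves the theorem.
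\end{proof}

\section{Isometries}\label{sec:isom}

Let $\Phi:\T(X)\to\T(X')$ be a surjective isometry for $d$. Fix a simple closed geodesic $\gamma$ on $X$, and set
\[H=h_\gamma\circ\Phi^{-1},\qquad\cU=\{Y\in\T(X'):H(Y)<\log\ell_0\}.\]
We study $H$ locally on $\cU$ in Section \ref{subsec:local}, identify it with a length function in Section \ref{subsec:global}, and finish the proof in Section \ref{subsec:end}.

\subsection{Transporting faces}\label{subsec:local}
We have not assumed that $\Phi$ is differentiable. However, the face \eqref{eq:face} traps $H$ between a convex function and a concave one, and this gives enough regularity.

\begin{lemma}[Regularity]\label{lem:regular}
The function $H$ is differentiable on $\cU$, and $dH$ is uniformly H\"older continuous in the charts $\exp_Y$. At every point of $\cU$, the functional $dH$ is $(c_0/5)$-flat.
\end{lemma}

\begin{proof}
Let $Y=\Phi(Z)\in\cU$. For small $s$, put $Z^\pm=\exp_Z(\pm sm_\gamma)$. If $\|x\|\le c_0s/2$, then Proposition \ref{prop:linear}, \eqref{eq:face} and (T2) give
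\[d(Z^\pm,\exp_Zx)=s\mp\big(h_\gamma(\exp_Zx)-h_\gamma(Z)\big)+O(s^{8/7}).\]
Write $\Phi(Z^\pm)=\exp_Y(w^\pm)$ and $G(y)=H(\exp_Yy)-H(Y)$. Apply $\Phi$ and use Proposition \ref{prop:linear} at $Y$. We find that $\|w^\pm\|=s+O(s^{8/7})$ and, for $\|y\|\le c_0s/4$,
\begin{equation}\label{eq:sandwich}
G(y)=\|y-w^-\|-\|w^-\|+O(s^{8/7})=\|w^+\|-\|w^+-y\|+O(s^{8/7}).
\end{equation}

Let $\varphi_s$ and $\psi_s$ be functionals of norm $1$ for the strain norm, with $\varphi_s(-w^-)=\|w^-\|$ and $\psi_s(w^+)=\|w^+\|$. By \eqref{eq:sandwich}, $\varphi_s\le G\le\psi_s$ on this ball, up to $O(s^{8/7})$. The ball is symmetric, so $G=\varphi_s+O(s^{8/7})$ on it. Comparing the scales $s$ and $s/2$, we see that $\varphi_s$ converges at rate $O(s^{1/7})$ to a functional $dH$, and
\[G(y)=dH(y)+O(\|y\|^{8/7}).\]
This expansion is uniform over $\cU$. Comparing it at two nearby points, using (T2), shows that $dH$ is uniformly $\frac17$-H\"older. Finally, the first equality in \eqref{eq:sandwich} shows that $w=-w^-/\|w^-\|$ satisfies Definition \ref{def:flat} with $c=c_0/5$ and error $O(s^{1/7})$.
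\end{proof}

Two flat faces of a convex body can be nearly parallel without being equal. The faces of Proposition \ref{prop:face} are too large for this to happen.

\begin{lemma}[Gap]\label{lem:gap}
There is a universal $\eta_0>0$ with the following property. Let $Y\in\cU$, let $\gamma'$ be a simple closed geodesic with $\ell_Y(\gamma')<\ell_0$, and let $s$ be a sign. If $|dH-s\,dh_{\gamma'}|\le\eta_0$ at $Y$, then $dH=s\,dh_{\gamma'}$ at $Y$.
\end{lemma}

\begin{proof}
Let $Y=\Phi(Z)$. By Proposition \ref{prop:linear}, the maps
\[x\mapsto n\exp_Y^{-1}\big(\Phi(\exp_Z(x/n))\big)\]
distort the strain norm by $o(1)$ on bounded sets, and the same holds for $\Phi^{-1}$. They therefore induce a surjective isometry, fixing $0$, between the ultrapowers of $T_Z$ and $T_Y$ along a nonprincipal ultrafilter. It is linear by the Mazur--Ulam theorem, and it carries $dh_\gamma$ to $dH$. We use it to identify the two ultrapowers.

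In this space, set $(\varphi,m)=(dh_\gamma,m_\gamma)$ and $(\varphi',m')=(s\,dh_{\gamma'},s\,m_{\gamma'})$. Both pairs satisfy \eqref{eq:face}. Both also satisfy Proposition \ref{prop:face} for $k=1+c_0$, with the hypotheses involving $c_k$ made strict. Moreover $|\varphi(x)-\varphi'(x)|\le\eta_0\|x\|$ for all $x$.

Let $v=m+\frac{c_0}2(m-m')$. By \eqref{eq:face}, $\|v\|=\varphi(v)\in[1,1+\eta_0]$. So $v/\|v\|$ is within $\eta_0$ of $v$, and $\varphi'(v/\|v\|)\ge1-\eta_0$. If $\eta_0<c_k/2$, Proposition \ref{prop:face} shows that the norm equals $\varphi'$ on a neighborhood of
\[km'+v=\left(1+\tfrac{c_0}2\right)(m+m').\]
By symmetry, the norm also equals $\varphi$ on a neighborhood of this vector. Hence $\varphi=\varphi'$.
\end{proof}

\subsection{Length functions go to length functions}\label{subsec:global}

\begin{proposition}\label{prop:lengths}
There is a simple closed geodesic $\gamma'$ on $X'$ such that $H-h_{\gamma'}$ is constant on $\T(X')$.
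\end{proposition}

\begin{proof}
\emph{Step 1: $H$ falls at nearly maximal speed along Teichm\"uller geodesics.}
Take $X_0$, $X_n$ and $D_n$ as in Section \ref{sec:large}, and put $Y_0=\Phi(X_0)$. Let $Y_n:[0,T_n]\to\T(X')$ be a unit speed Teichm\"uller geodesic from $Y_0$ to $\Phi(X_n)$. Since $d_T\le d$, \eqref{eq:twist} gives $T_n\le D_n+C$. By Corollary \ref{cor:two}, Lemma \ref{lem:twist} applies to the path $\Phi^{-1}\circ Y_n$. So there is a time $t_n$ at which $H$ has fallen by some $m_n\ge D_n-C$. As $H$ returns to its initial value, $m_n\le2\min\{t_n,T_n-t_n\}$. Therefore $t_n\to\infty$ and $2t_n-m_n\le2(T_n-m_n)\le C$.

Thus the nondecreasing function
\[\Delta_n(t)=2t+H(Y_n(t))-H(Y_0)\]
is bounded on $[0,t_n]$ by a universal constant. If $\gamma$ is short enough on $X_0$, it follows that $Y_n([0,t_n])\subset\cU$. By Lemma \ref{lem:regular} and (T2), the derivatives $\Delta_n'$ take values in $[0,4]$ and are uniformly equicontinuous. Along a subsequence they converge locally uniformly to an integrable, uniformly continuous function on $[0,\infty)$. Such a function tends to $0$ at infinity.

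Fix $\eta<\min\{\eta_0,\frac14\}$. Let $\Lambda$ and $\eps<\frac12$ be given by Proposition \ref{prop:recognize} for $c=c_0/5$. By the above, there are a fixed time $a$ and times $b_n\le t_n$ tending to infinity such that $\Delta_n'<\eps$ on $[a,b_n]$. On this interval $-dH(Y_n')>2-\eps$, so $|dH|>2-\eps$.

\smallskip\noindent\emph{Step 2: finding a short curve.}
For each $t\in[a,b_n]$, Proposition \ref{prop:recognize} gives a curve and a sign at $Y_n(t)$. By the uniqueness statement and the continuity of $dH$, this pair is locally constant in $t$. So there is a single pair $(\gamma_n,s_n)$ with
\[\ell(\gamma_n)\le\Lambda\quad\text{and}\quad|dH-s_n\,dh_{\gamma_n}|<\eta\qquad\text{along }Y_n([a,b_n]).\]
In particular, $s_nh_{\gamma_n}$ decreases along this segment at rate at least $1$.

Suppose that $s_n=-1$ for infinitely many $n$. For these $n$, the length of $\gamma_n$ on $Y_n(a)$ is at most $\Lambda e^{a-b_n}$. Its length therefore tends to $0$ uniformly on $Y_n([0,a])$. By Lemma \ref{lem:gap}, for large $n$ the set of $t\in[0,a]$ at which $dH=-dh_{\gamma_n}$ is open, closed, and contains $a$. So $dH=-dh_{\gamma_n}$ at the fixed point $Y_0$, for curves $\gamma_n$ whose lengths on $Y_0$ tend to $0$. But distinct very short curves $\beta,\beta'$ have disjoint collars, so \eqref{eq:gardiner} makes $dh_{\beta'}(m_\beta)$ small, while $dh_\beta(m_\beta)=1$. This is a contradiction.

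Hence $s_n=1$ for large $n$, and then $\gamma_n$ has length at most $\Lambda e^{a-b_n}<\ell_0$ on $Y_*=Y_n(b_n)$. Fix such an $n$ and put $\gamma'=\gamma_n$. By Lemma \ref{lem:gap}, $dH=dh_{\gamma'}$ at $Y_*$.

\smallskip\noindent\emph{Step 3: globalizing.}
Let $\Omega$ be the component of $\cU\cap\{h_{\gamma'}<\log\ell_0\}$ containing $Y_*$. By Lemma \ref{lem:gap} and continuity, the subset of $\Omega$ on which $dH=dh_{\gamma'}$ is open and closed. So $H-h_{\gamma'}$ equals a constant $\kappa$ on $\Omega$.

Let $P_t$ be the ray of Lemma \ref{lem:pinch} that pinches $\gamma'$ starting from $Y_*$. While it lies in $\Omega$, both $h_{\gamma'}$ and $H$ decrease, so it never leaves $\Omega$. For any $Y\in\T(X')$ and all large $t$,
\[H(Y)-H(P_t)\le d(Y,P_t)=h_{\gamma'}(Y)-h_{\gamma'}(P_t).\]
Thus $H(Y)-h_{\gamma'}(Y)\le\kappa$. Similarly, let $Q_t$ be the image under $\Phi$ of the ray that pinches $\gamma$ starting from $\Phi^{-1}(Y_*)$. It also stays in $\Omega$, and for large $t$,
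\[h_{\gamma'}(Y)-h_{\gamma'}(Q_t)\le d(Y,Q_t)=H(Y)-H(Q_t).\]
This gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main:isom}}\label{subsec:end}
Recall that the {\bf curve graph} of a surface has a vertex for each simple closed geodesic and an edge for each disjoint pair. We use the following rigidity theorem. It is due to Bavard--Dowdall--Rafi \cite[Theorem 1.3]{BDR} and Hern\'andez Hern\'andez--Morales--Valdez \cite{HMV18} in infinite type. In finite type it is due to Ivanov, Korkmaz and Luo \cite{Iva,Kor,Luo}; see \cite[Theorem 1]{Sha} for the version with two surfaces.

\begin{theorem}\label{thm:curvegraph}
If $X$ is as in Theorem \ref{main:isom}, then every isomorphism from the curve graph of $X$ to that of $X'$ is induced by a homeomorphism $X\to X'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main:isom}]
By Proposition \ref{prop:lengths}, for each simple closed geodesic $\gamma$ on $X$ there are a simple closed geodesic $\gamma'$ on $X'$ and a constant $a_\gamma>0$ with
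\[\ell_{\Phi(Y)}(\gamma')=a_\gamma\,\ell_Y(\gamma)\qquad\text{for all }Y\in\T(X).\]
By Lemma \ref{lem:pinch}, distinct curves do not have proportional length functions. So $\gamma'$ is unique, and applying the same argument to $\Phi^{-1}$ shows that $\gamma\mapsto\gamma'$ is a bijection. Two distinct curves are disjoint if and only if they can be made arbitrarily short at the same time, by Fenchel--Nielsen coordinates and the collar lemma. Thus $\gamma\mapsto\gamma'$ is an isomorphism of curve graphs. By Theorem \ref{thm:curvegraph}, it is induced by a homeomorphism $f:X\to X'$.

We claim that every $a_\beta$ equals $1$. Choose $\gamma$ with $i=i(\beta,\gamma)>0$, and let $Y_t$ be a ray pinching $\gamma$. Then $f(\gamma)$ has length comparable to $e^{-t}$ on $\Phi(Y_t)$, and $f(\beta)$ crosses its collar $i$ times. With constants independent of $t$, the collar lemma and Lemma \ref{lem:pinch}(2) give
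\[2it-O(1)\le\ell_{\Phi(Y_t)}(f(\beta))=a_\beta\,\ell_{Y_t}(\beta)\le2a_\beta\,it+O(1).\]
So $a_\beta\ge1$, and the same argument for $\Phi^{-1}$ gives $a_\beta\le1$.

Therefore, for every $Y$, the homeomorphism $Y\to\Phi(Y)$ determined by $f$ and the markings preserves the lengths of all simple closed geodesics. Such a homeomorphism is isotopic to an isometry. This is classical in finite type \cite{FM}, and is \cite[Proposition 2.2]{LP} in infinite type. Take $Y=X$, and recall that the marking of $\Phi(X)$ can be chosen bi-Lipschitz. It follows that $f$ is isotopic to a bi-Lipschitz homeomorphism, and then $\Phi=f_*$.

Finally, any homeomorphism inducing $\Phi$ must act on curves by $\gamma\mapsto\gamma'$. By the Alexander method \cite{FM,HMV19}, this determines it up to isotopy.
\end{proof}

\end{document}
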